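\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\phi{\varphi}
\def\theta{\vartheta}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}

\begin{document}

\title[Accessible points of unimodal inverse limit spaces]{A short proof that every point of a unimodal inverse limit space can be made accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B45, 37E05, 54C25, 54F15}
\keywords{unimodal map, inverse limit space, planar embeddings, accessible point}

\begin{abstract}
Anu\v{s}i\'c, Bruin and \v{C}in\v{c} showed that each point of a unimodal inverse limit space $X$ is accessible in some planar embedding. We derive this from one explicit fold of the half-plane and Baire's theorem. A separate elementary argument gives uncountably many non-equivalent embeddings of $X$ as soon as the bonding map has a point of period two.
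\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The inverse limit space $X$ of a unimodal map $T\colon[0,1]\to[0,1]$ is a basic model of a planar attractor formed by stretching and folding. For the full tent map it is the Knaster continuum, familiar from Smale's horseshoe. Every such $X$ is chainable, and hence planar by a theorem of Bing \cite{Bing}. Concrete embeddings were described by Brucks \& Diamond \cite{BrDi} and by Bruin \cite{Br}, and Boyland asked in 2015 whether a complicated $X$ has essentially different ones, see \cite{ABC}. For the Knaster continuum this was known from the work of Mayer \cite{May}, Mahavier \cite{Mah} and Schwartz \cite{Sch}.

\begin{definition}
A point $z$ of a set $E\subset\R^2$ is \emph{accessible} if some arc with endpoint $z$ has no other point in $E$.
\end{definition}

\begin{definition}\label{def:equiv}
Embeddings $\phi,\psi\colon X\to\R^2$ are \emph{equivalent} if some homeomorphism of $\R^2$ maps $\psi(X)$ onto $\phi(X)$.
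\end{definition}

Anu\v{s}i\'c, Bruin \& \v{C}in\v{c} answered Boyland's question by means of the following result \cite[Theorem 1]{ABC}. Our aim is to give it a short proof.

\begin{theorem}\label{thm:main}
Let $T$ be unimodal and $a\in X$. Then there is an embedding $\phi\colon X\to\R^2$ such that $\phi(a)$ is an accessible point of $\phi(X)$.
\end{theorem}

The proof in \cite{ABC} codes $X$ by kneading theory, stacks arcs over a Cantor set, joins them by semi-circles, shows that nothing crosses, and collapses the semi-circles. Two later proofs apply to wider classes of bonding maps. The one in \cite[Theorem 7.3]{ABC2} uses permuted graphs and nested tubular chains. The one closest to ours is due to Ammerlaan, Anu\v{s}i\'c \& Hoehn \cite[Lemma 5.1 and Proposition 5.2]{AAH1}, see also \cite{AH}. They approximate each bonding map by an arc in a half-plane which touches the boundary at the chosen point, and apply the embedding theorem of Anderson \& Choquet \cite{AC}. Building on this, they extended Theorem~\ref{thm:main} to all chainable continua \cite{AAH2}.

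We take the half-plane from \cite{AAH1}, but we fold all of it into itself, by the single formula \eqref{eq:fold}. Such folds can be composed as they stand, so no arc has to be thickened, straightened or collapsed. No access arc has to be carried through the construction either. We only ask that $X$ lands in the closed half-plane with $a$ on the boundary, and this survives any uniform limit. The limit is supplied by Hurewicz's classical category method \cite[Chapter V]{HW}. Approximating an interval map by injective planar maps is also an old idea, familiar from Barge \& Martin \cite{BM}.

In \cite{ABC} the existence of uncountably many non-equivalent embeddings is then deduced from Mazurkiewicz's theorem on accessible composants \cite{Maz} and from the description of self-homeomorphisms which came with the proof of the Ingram conjecture \cite{BBS}. We prove it without these results, and under a weaker hypothesis.

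\begin{theorem}\label{thm:many}
If $T$ has a periodic point of least period two, then $X$ has uncountably many pairwise non-equivalent planar embeddings.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1]{ABC}}]\label{cor:entropy}
The same holds if $T$ has positive topological entropy.
\end{corollary}

Theorem~\ref{thm:many} includes the $\sin\frac1x$-continuum, for which the result is due to Mayer \cite{May}; see \cite{Oz} for related examples. For the finer relation which requires $\phi\circ\psi^{-1}$ itself to extend to the plane, uncountability is known for all chainable continua containing a non-degenerate indecomposable subcontinuum \cite{ABC2,AAH2}.

Section~\ref{sec:prelim} contains the notation and the category argument, Section~\ref{sec:fold} defines the fold, and Section~\ref{sec:emb} combines the two to prove Theorem~\ref{thm:main}. Section~\ref{sec:many} is needed only for Theorem~\ref{thm:many} and Corollary~\ref{cor:entropy}.

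\section{Preliminaries}\label{sec:prelim}

Throughout, $T\colon[0,1]\to[0,1]$ is \emph{unimodal}: it is continuous, fixes $0$, and for some $c\in(0,1)$ it is strictly increasing on $[0,c]$ and strictly decreasing on $[c,1]$. We extend $T$ continuously to $\R$ with slope $1$ on $(-\infty,0]$ and slope $-1$ on $[1,\infty)$, and call $(-\infty,c]$ and $[c,\infty)$ its \emph{laps}. The \emph{inverse limit space} is the continuum
$$
X:=\{(\ldots,x_{-2},x_{-1},x_0): x_{-n}\in[0,1],\ T(x_{-n-1})=x_{-n}\text{ for all }n\geq0\}
$$
with the metric $d(x,y):=\sum_{n\geq0}2^{-n}|x_{-n}-y_{-n}|$. Since $x_{-n}$ determines all coordinates to its right,
\begin{equation}\label{eq:fibre}
x_{-n}=y_{-n}\quad\text{implies}\quad d(x,y)\leq2^{-n}.
\end{equation}
Let $\cM$ be the complete metric space of continuous maps $X\to\R^2$ with the uniform distance.

\begin{lemma}\label{lem:baire}
Let $\cF_0,\cF_1,\ldots\subset\cM$ with $\cF_0\neq\emptyset$, and assume for every $n$ that
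\begin{itemize}
\item[(a)] $\cF_n\subset\overline{\cF_{n+1}}$,
\item[(b)] if $\phi\in\cF_n$ and $\phi(x)=\phi(y)$, then $x_{-n}=y_{-n}$.
\end{itemize}
Then the embeddings in $\cF:=\overline{\bigcup_n\cF_n}$ form a dense $G_\delta$ subset of $\cF$. In particular, $\cF$ contains an embedding.
\end{lemma}

\begin{proof}
For $k\geq1$ let
$$
U_k:=\{\phi\in\cF:\phi(x)\neq\phi(y)\text{ whenever }d(x,y)\geq1/k\}.
$$
This set is open in $\cF$, because $\{(x,y):d(x,y)\geq1/k\}$ is compact. By (b) and \eqref{eq:fibre} it contains $\cF_n$ for all $n\geq k$, so by (a) it is dense in $\cF$. By Baire's theorem $\bigcap_kU_k$ is dense too. It is the set of injective maps in $\cF$, and these are embeddings since $X$ is compact.
\end{proof}

\section{Folding the half-plane}\label{sec:fold}

Let $H:=\R\times[0,\infty)$. Given a lap $J$, define the continuous function $D\colon\R\to[0,\infty)$ by
$$
D(t):=\begin{cases}0,&t\in J,\\ 2\,(T(c)-T(t)),&t\notin J,\end{cases}
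$$
and for $\eps>0$ define the \emph{fold along $J$} by
\begin{equation}\label{eq:fold}
f_\eps(t,s):=\bigl(T(t)-s,\ \eps\,(D(t)+s)\bigr).
\end{equation}
It keeps $J$ on the boundary of $H$ and lifts the other lap slightly, see Figure~\ref{fig:fold}.

\begin{lemma}\label{lem:fold}
The fold $f_\eps$ is a continuous injection of $H$ into $H$.
\end{lemma}

\begin{proof}
Continuity is clear, and $f_\eps(H)\subset H$ because $D\geq0$. The function $T+D$ equals $T$ on $J$ and $2T(c)-T$ on the other lap, so it is strictly monotone on $\R$. If $f_\eps(t,s)=(u,v)$, then $u+v/\eps=(T+D)(t)$. This determines $t$, and then $s=T(t)-u$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0) rectangle (4,1.5);
\draw (0,0)--(4,0);
\draw[ultra thick] (0,0)--(2,0);
\fill (2,0) circle (2pt);
\node at (2,0.8) {\small $H$};
\node at (1,-0.35) {\small $J$};
\node at (2,-0.35) {\small $c$};
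\draw[->] (4.6,0.6)--(5.9,0.6);
\node at (5.25,0.95) {\small $f_\eps$};
\fill[gray!20] (6.5,0)--(10.5,0)--(6.5,1.1)--cycle;
\draw (10.5,0)--(6.5,1.1);
\draw[ultra thick] (6.5,0)--(10.5,0);
\draw[dotted] (10.5,0)--(11.5,0);
\fill (10.5,0) circle (2pt);
\node at (7.3,0.4) {\small $f_\eps(H)$};
\node at (8.3,-0.35) {\small $T(J)$};
\node at (10.5,-0.35) {\small $T(c)$};
\end{tikzpicture}
\caption{The fold along the left lap.}
\label{fig:fold}
\end{figure}

\section{Embeddings}\label{sec:emb}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $n\geq1$ choose a lap $J_n$ containing $a_{-n}$. Then $a$ belongs to
$$
A:=\{x\in X: x_{-n}\in J_n\text{ for all }n\geq1\}.
$$
Let $\cF_n$ be the set of maps $\phi(x)=g(x_{-n},0)$, where $g\colon H\to H$ is a continuous injection, which satisfy
\begin{equation}\label{eq:closed}
\phi(X)\subset H\qquad\text{and}\qquad\phi(x)=(x_0,0)\ \text{ for all }x\in A.
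\end{equation}
The choice $g=\mathrm{id}$ shows that $\cF_0\neq\emptyset$, and condition (b) of Lemma~\ref{lem:baire} holds because $g$ is injective. To check (a), take $\phi\in\cF_n$ with its map $g$, let $f_\eps$ be the fold along $J_{n+1}$, and put
$$
\phi_\eps(x):=(g\circ f_\eps)(x_{-n-1},0)=g\bigl(x_{-n},\,\eps D(x_{-n-1})\bigr).
$$
By Lemma~\ref{lem:fold}, $g\circ f_\eps$ is a continuous injection of $H$ into $H$. Since $D$ vanishes on $J_{n+1}$, we have $\phi_\eps=\phi$ on $A$. Hence $\phi_\eps\in\cF_{n+1}$. As $\eps\to0$ we have $\phi_\eps\to\phi$ uniformly, because $g$ is uniformly continuous on compact sets.

By Lemma~\ref{lem:baire}, some embedding $\phi$ is a uniform limit of maps satisfying \eqref{eq:closed}, and so it satisfies \eqref{eq:closed} itself. The segment $\{a_0\}\times[-1,0]$ therefore meets $\phi(X)$ only in its endpoint $\phi(a)$.
\end{proof}

\begin{remark}
All points of $A$ become accessible at once, so we recover the accessibility of a whole basic arc, as in \cite{ABC}. The proof does not use $T(0)=0$, and it allows a different unimodal map at each level. If $T$ is only weakly monotone on its laps, replace $A$ by $\{a\}$ and add $\pm\eps(t-a_{-n-1})$ to the first coordinate in \eqref{eq:fold}, with the plus sign for the left lap. Then $u+v/\eps$ is again strictly monotone in $t$, and Theorem~\ref{thm:main} follows as before.
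\end{remark}

\section{Non-equivalent embeddings}\label{sec:many}

We tell embeddings apart by how the chords of a distinguished ray in $X$ turn. The turning of chords is a standard tool in planar dynamics, see e.g.\ \cite{GG}. The point here is that many folds in the same direction produce a large turning in that direction, while the turning in the opposite direction stays bounded.

Fix an orbit $p<q$ of period two, and write $\eta_0:=q-p$ and $c_n:=T^n(c)$. Since $T(q)<T(p)$, we have $c<q\leq c_1$. So $T$ maps $[0,c]$ homeomorphically onto the larger interval $[0,c_1]$, which contains all coordinates of all points of $X$. For $m\geq0$ it follows that $x\mapsto x_{-m}$ maps
$$
\cC_m:=\{x\in X:x_{-n}\leq c\text{ for all }n>m\}
$$
homeomorphically onto $[0,c_1]$. The arcs $\cC_0\subset\cC_1\subset\cdots$ share the endpoint $o:=(\ldots,0,0)$, and their union $\cC$ is dense in $X$ by \eqref{eq:fibre}. We order $\cC$ starting from $o$; on $\cC_m$ this is the order of the coordinate $x_{-m}$.

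\begin{lemma}\label{lem:ray}
\begin{itemize}
\item[(i)] Any two subcontinua of $X$ containing $o$ are nested.
\item[(ii)] A homeomorphism of $X$ fixing $o$ maps each $\cC_m$ into some $\cC_{m'}$, preserving the order.
\item[(iii)] The point $o$ has at most countably many images under homeomorphisms of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In each coordinate the two subcontinua project to intervals containing $0$, and these are nested. One of the two inclusions occurs for infinitely many coordinates. By \eqref{eq:fibre} and compactness it holds for the subcontinua.

(ii) Let $h(o)=o$. If $h(\cC_m)$ lies in no $\cC_{m'}$, then by (i) it contains $\cC$ and so equals $X$. This is impossible, since $(\ldots,p,q,p,q)\notin\cC_m$. A continuous injection $\cC_m\to\cC_{m'}$ fixing $o$ is increasing.

(iii) Let $N$ be the set of points of $X$ which are endpoints of every arc containing them. By (i), $o\in N$. The isolated points of $N$ form a countable set invariant under homeomorphisms, so it suffices to show that $o$ is isolated in $N$. Put $P:=\overline{\{c_n:n\geq1\}}$ and $K:=P\cup\{0\}$. Then $T(P)\subset P$ and $T(K)\subset K$.

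Suppose that $x\in X$ and $x_{-n}\notin K$. Take a closed interval $I_n\subset[0,c_1]\setminus K$ with $x_{-n}$ in its interior. The point $x_{-n-1}$ lies in $[0,c]$ or in $[c,c_1]$. The image of that interval contains $x_{-n}$ and has its endpoints in $K$, so it contains $I_n$. Thus some closed interval $I_{n+1}\subset[0,c_1]\setminus K$ around $x_{-n-1}$ is mapped homeomorphically onto $I_n$. Repeating this, we obtain an arc $\{y\in X:y_{-k}\in I_k\text{ for all }k\geq n\}$ which shows that $x\notin N$.

Now let $x\in N\setminus\{o\}$. For large $n$ we have $x_{-n}\neq0$ and hence $x_{-n}\in P$. So all coordinates of $x$ lie in $P$. If $0\notin P$, then $d(x,o)\geq\min P>0$, and we are done. Assume that $0\in P$. If $c_3\geq c_2$, then $T$ maps $[c_2,c_1]$ into itself, which forces $c_2=0$. If $c_3<c_2$, then $c_2<c$, and so $c_2>c_3>c_4>\cdots$. In both cases $c_n\to0$. Every coordinate of $x$ then lies in $\bigcap_nT^n(P)=\{0\}$, contrary to $x\neq o$.
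\end{proof}

By a \emph{pair} we mean $(x,y)\in\cC\times\cC$ with $x<y$. It is \emph{$\eta$-wide} if $d(x,y)\geq\eta$. The endpoints of $\cC_0$ form the \emph{base pair} $(o,e)$, which is $\eta_0$-wide since $e_0=c_1$. In the coordinate $x_{-m}$, the pairs in $\cC_m$ form the convex set $\{(t,t'):0\leq t<t'\leq c_1\}$.

\begin{definition}
Let $\phi\in\cM$ be injective on $\cC_m$. For pairs in $\cC_m$ put
$$
\theta_\phi(x,y):=\arg(\phi(y)-\phi(x))-\arg(\phi(e)-\phi(o)),
$$
taking the continuous real branch which vanishes at the base pair.
\end{definition}

The value does not depend on $m$, so for an embedding $\theta_\phi$ is defined on all pairs. We need two properties of it.

First, the $\eta$-wide pairs in $\cC_m$ form a compact set, which lies with the base pair in a compact convex set of pairs. On the latter set $|\phi(y)-\phi(x)|$ is bounded away from zero. Therefore:
\begin{itemize}
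\item[($*$)] If $\phi_i\to\phi$ in $\cM$ and all these maps are injective on $\cC_m$, then $\theta_{\phi_i}\to\theta_\phi$ uniformly on the $\eta$-wide pairs in $\cC_m$.
\end{itemize}

Second, $\arg(w-z)$ is a homotopy equivalence from $\Omega:=\{(z,w)\in\R^2\times\R^2:z\neq w\}$ to the circle. A homeomorphism $G$ of $\R^2$ acts on $H_1(\Omega)\cong\Z$ by a sign $\kappa(G)$, which is $-1$ for a reflection. Hence $\arg(G(w)-G(z))-\kappa(G)\arg(w-z)$ has a continuous branch $\rho_G\colon\Omega\to\R$, and
\begin{equation}\label{eq:change}
\theta_{G\circ\phi}(x,y)-\kappa(G)\,\theta_\phi(x,y)=\rho_G(\phi(x),\phi(y))-\rho_G(\phi(o),\phi(e)).
\end{equation}

The half-plane is no longer needed, so we fold with the H\'enon-type maps
$$
F_\eps(t,s):=(T(t)-s,\ \eps t),\qquad\eps>0,
$$
which are homeomorphisms of $\R^2$. Let $\cG_n$ be the set of maps $x\mapsto g(x_{-n},0)$, where $g$ is a homeomorphism of $\R^2$. Since $F_\eps(x_{-n-1},0)=(x_{-n},\eps x_{-n-1})$, Lemma~\ref{lem:baire} applies as before. The set $\cE$ of embeddings in $\overline{\bigcup_n\cG_n}$ is thus a dense $G_\delta$ subset of this closure, and hence a non-empty Baire space.

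\begin{lemma}\label{lem:turn}
Let $W\subset\cM$ be an open set meeting $\cE$, let $\eta>0$ and $\kappa\in\{1,-1\}$. There is $k_0$ such that for every $M$ one can find $\psi\in W\cap\cE$ and $m$ with
\begin{align*}
\kappa\theta_\psi&>-k_0&&\text{on all $\eta$-wide pairs in $\cC_m$,}\\
\kappa\theta_\psi&>M&&\text{on some $\eta_0$-wide pair in $\cC_m$.}
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\eta\leq\eta_0$. The set $W$ meets $\cG_n$ for all large $n$, so it contains a map $x\mapsto g(x_{-n},0)$ from $\cG_n$ with $2^{-n}<\eta$. Replacing $g(t,s)$ by $g(t,-s)$ if necessary, we arrange that $\kappa(g)=\kappa$. By \eqref{eq:fibre} and compactness there is $\delta>0$ such that $d(x,y)\geq\eta$ implies $|x_{-n}-y_{-n}|\geq3\delta$. Decrease $\delta$ so that $g\circ\chi\in W$ for every $\chi\in\cM$ within $\delta$ of $x\mapsto(x_{-n},0)$. For all such $\chi$ and all $\eta$-wide pairs, $(\chi(x),\chi(y))$ lies in one compact subset of $\Omega$. By \eqref{eq:change} there is a constant $b$, independent of $\chi$ and $m$, such that
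\begin{equation}\label{eq:b}
\kappa\theta_{g\circ\chi}\geq\theta_\chi-b\quad\text{on the $\eta$-wide pairs in $\cC_m$,}
\end{equation}
whenever such a $\chi$ is injective on $\cC_m$. Set $k_0:=b+\pi$.

Given $M$, choose $r\geq1$ with $(r-1)\pi>M+b$, and let
$$
m:=n+r,\qquad\chi(x):=F_\eps^r(x_{-m},0).
$$
This map is injective on $\cC_m$. For $0\leq i\leq r$ we have $F^i_\eps(x_{-m},0)\to(x_{-m+i},0)$ uniformly as $\eps\to0$. So for small $\eps$ we have $g\circ\chi\in W\cap\cG_m$, and \eqref{eq:b} holds.

For a pair in $\cC_m$ consider the chords $v_i:=F^i_\eps(y_{-m},0)-F^i_\eps(x_{-m},0)$, and let $v_i^\perp$ be $v_i$ rotated by $+\pi/2$. If $v_i$ is vertical, then $v_{i+1}=v_i^\perp$. Otherwise the second coordinates of $v_{i+1}$ and $v_i^\perp$ are non-zero and have the same sign. So the angle from $v_i^\perp$ to $v_{i+1}$ is a continuous function $\beta_i$ of the pair, with values in $(-\pi,\pi)$. Define continuous arguments $\alpha_i$ of $v_i$ by $\alpha_0:=0$ and $\alpha_{i+1}:=\alpha_i+\pi/2+\beta_i$. For $j\in\Z$ the two cases give
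\begin{equation}\label{eq:twist}
\begin{aligned}
\alpha_i=j\pi-\pi/2\quad&\Longrightarrow\quad\alpha_{i+1}=j\pi,\\
|\alpha_i-j\pi|<\pi/2\quad&\Longrightarrow\quad j\pi<\alpha_{i+1}<(j+1)\pi.
\end{aligned}
\end{equation}
By induction, $\alpha_r>0$ for every pair in $\cC_m$. Also by induction from \eqref{eq:twist}, if the first coordinates of $v_0,\ldots,v_r$ are non-zero and change sign exactly $j$ times, then $|\alpha_r-j\pi|<\pi/2$.

For small $\eps$, this applies with $j=0$ to the base pair, as all coordinates of $e$ are positive. It applies with $j=r$ to the $\eta_0$-wide pair given by $x_{-m}=p$, $y_{-m}=q$, as $T$ interchanges $p$ and $q$. Hence $\theta_\chi=\alpha_r-\alpha_r(o,e)$ exceeds $-\pi/2$ on all pairs in $\cC_m$, and exceeds $(r-1)\pi$ on the latter pair. By \eqref{eq:b} and ($*$), any $\psi\in\cE$ close enough to $g\circ\chi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
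Embeddings $\psi$ and $\phi$ are equivalent exactly when $G\circ\psi=\phi\circ h$ for some homeomorphisms $G$ of $\R^2$ and $h$ of $X$. Call them \emph{$o$-equivalent} if this is possible with $h(o)=o$. Two embeddings which are equivalent to $\phi$ with the same value of $h(o)$ are $o$-equivalent to each other. So by Lemma~\ref{lem:ray}(iii), each equivalence class is a countable union of $o$-equivalence classes.

Let $\cE'$ be the set of $\phi\in\cE$ for which $\theta_\phi$ is unbounded both above and below on the $\eta_0$-wide pairs. By Lemma~\ref{lem:turn} and ($*$), it is a countable intersection of dense open subsets of $\cE$. We fix $\phi\in\cE'$ and show that its $o$-equivalence class meets $\cE$ in a meagre set. Then countably many equivalence classes cannot cover $\cE'$, and the theorem follows.

For each $k\geq1$ choose an arc $B_k$ among the $\cC_m$ which contains an $\eta_0$-wide pair with $\theta_\phi>2k$ and one with $\theta_\phi<-2k$. Let $M_k$ bound $|\theta_\phi|$ on the $\frac1k$-wide pairs in $B_k$. For $j\geq1$ let $O_j$ be the set of $\psi\in\cE$ for which there are $k\geq j$ and $m$ such that
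\begin{align}
\theta_\psi&>-k&&\text{on all $\tfrac1j$-wide pairs in $\cC_m$,}\label{eq:low}\\
\theta_\psi&>M_k+k&&\text{on some $\eta_0$-wide pair in $\cC_m$.}\label{eq:high}
\end{align}
By ($*$), $O_j$ is open in $\cE$. It is dense by Lemma~\ref{lem:turn}, applied with $\eta=1/j$, $\kappa=1$ and $M=M_k+k$ for some $k\geq\max\{j,k_0\}$. It remains to show that no $\psi\in\bigcap_jO_j$ is $o$-equivalent to $\phi$.

Suppose that $G\circ\psi=\phi\circ h$ with $h(o)=o$, and let $\kappa:=\kappa(G)$. By Lemma~\ref{lem:ray}(ii), $h$ and $h^{-1}$ send pairs to pairs, and $\theta_\phi(h(x),h(y))$ differs from $\theta_{\phi\circ h}(x,y)$ by a constant. Choose $\eta\in(0,\eta_0]$ such that $h$ and $h^{-1}$ send $\eta_0$-wide pairs to $\eta$-wide pairs. The set $\{(\psi(x),\psi(y)):d(x,y)\geq\eta\}\subset\Omega$ is compact, so by \eqref{eq:change} there is an integer $j\geq1/\eta$ with
$$
|\kappa\theta_\phi(h(x),h(y))-\theta_\psi(x,y)|\leq j\quad\text{for all $\eta$-wide pairs $(x,y)$.}
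$$
Take $k\geq j$ and $m$ satisfying \eqref{eq:low} and \eqref{eq:high}. By Lemma~\ref{lem:ray}(i) there are two cases.

\textbf{Case I:} $B_k\subset h(\cC_m)$. Some $\eta_0$-wide pair in $B_k$ has $\kappa\theta_\phi<-2k$. Its preimage under $h$ is an $\eta$-wide, hence $\frac1j$-wide, pair in $\cC_m$ with $\theta_\psi<-2k+j\leq-k$. This contradicts \eqref{eq:low}.

\textbf{Case II:} $h(\cC_m)\subset B_k$. The image under $h$ of the pair in \eqref{eq:high} is an $\eta$-wide, hence $\frac1k$-wide, pair in $B_k$ with $\kappa\theta_\phi>M_k+k-j\geq M_k$. This contradicts the choice of $M_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
A continuous interval map of positive entropy has a periodic point whose least period is not a power of two \cite{Mi}. By Sharkovsky's theorem \cite{Sh}, any least period greater than one forces least period two. So Theorem~\ref{thm:many} applies.
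\end{proof}

\begin{remark}
The embeddings obtained here come from a category argument and have no symbolic description. For determining all accessible points and prime ends of a particular embedding, as is done in \cite{AnCi}, the explicit model of \cite{ABC} gives more information.
\end{remark}

\end{document}
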